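\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Fill}{\operatorname{Fill}}
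\newcommand{\Kan}{\operatorname{Kan}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\ralg}{R\text{-}\mathrm{Alg}}
\newcommand{\rloc}{R\text{-}\mathrm{Loc}}
\newcommand{\sets}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\psh}[1]{\sets^{#1^{\op}}}
\newcommand{\yoneda}{\mathbf{y}}

\title{Exact Criteria for the Definability of\\
  Algebraic Weak Factorisation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Swan proved that lifting structures against a family of maps are
  definable when the codomain of the family is tiny. We replace this
  sufficient condition by necessary and sufficient ones.

  A family of monomorphisms in a topos, indexed over any base topos,
  has a \emph{support}, and its lifting structures are definable if
  and only if its codomain is tiny on the support. In any elementary
  topos, Kan fibrations for an interval with disjoint endpoints are
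  definable if and only if the interval is tiny. We then characterise
  all definable accessible algebraic weak factorisation systems on a
  presheaf category: they are those presented by operations and
  equations whose arities have tiny codomain. Presentations cannot be
  replaced by cofibrant generation here, since we exhibit a definable
  system on simplicial sets that is not generated by a family with
  tiny codomain over any base. Finally, for finite sets of arbitrary
  maps between finite simplicial sets, definability is undecidable.
\end{abstract}

\section{Introduction}

\subsection{Definability and tininess}

In an algebraic weak factorisation system (awfs), a right map comes
with a structure, typically a choice of solutions to lifting
problems. Structures can be pulled back, so for a fixed map
\(f : X \to Y\) the structures on the pullbacks of \(f\) form a
presheaf on the slice over \(Y\). The awfs is \emph{definable} when
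all these presheaves are representable. The condition is due to
Shulman \cite{shulman}, who called it local representability and used
it to build universes for type theory. We follow the terminology of
Swan \cite{swan}.

The universes in cubical sets of Licata, Orton, Pitts and Spitters
\cite{lops} and of Awodey \cite{awodey} rely on the interval being
\emph{tiny}, meaning that exponentiation by it has a right
adjoint. Swan extracted a general theorem from these constructions
\cite[Theorem 7.12]{swan}. Let \(\EE \to \BB\) be a locally small
fibration over a locally cartesian closed base, and let
\(m : A \to B\) be a map in \(\EE_I\). If
\[
  \hom(B,-) : \EE_J \longrightarrow \BB/(I \times J)
\]
has a right adjoint, then lifting structures against \(m\) are
definable on \(\EE_J\). Awodey, Cavallo, Coquand, Riehl and Sattler
later gave a sufficient condition of the same kind, with general
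pullback preserving functors in place of hom functors
\cite[Lemma 2.1.16]{accrs}.

In the other direction there are counterexamples. Sattler showed that
uniform Kan fibrations of simplicial sets are not definable
\cite[Appendix D]{bergfaber}. Swan extended this to non trivial
linear intervals, and gave a second argument for intervals with
detachable diagonal \cite[Section 8]{swan}. These arguments use
special features of the interval, and leave open whether tininess is
necessary. Swan also asked for an extension of the criterion to
awfs's generated by double categories and to monoidal path objects
\cite[Section 9]{swan}.

\subsection{Exact criteria}

One can look for a converse to Swan's theorem with the generators
held fixed, or with only the awfs held fixed. We prove one of each
kind.

For the first, let \(\EE \to \BB\) be the fibration associated to a
geometric morphism between elementary toposes. This includes the
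codomain fibration of a topos, and set indexed families in a
Grothendieck topos. To a monomorphism \(m\) we associate a subtopos
\(\cS\) of \(\BB/(I \times J)\), its \emph{support}. Informally, it
is the part of the indexing object over which \(m\) fails to be
invertible. Theorem \ref{thm:main} states that lifting structures
against \(m\) are definable on \(\EE_J\) if and only if the composite
\[
  \EE_J \xrightarrow{\ \hom(B,-)\ } \BB/(I \times J)
  \xrightarrow{\ \text{sheafify}\ } \cS
\]
has a right adjoint. This condition is strictly weaker than tininess,
and in presheaf categories it can be read off from the generators. By
the same method we show in Theorem \ref{thm:kan} that Kan fibrations
are definable exactly when the path functor has a right adjoint. The
path functor may be cartesian or monoidal.

For the second, Theorem \ref{thm:pres} states that an accessible awfs
on a presheaf category is definable if and only if its right maps can
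be presented by operations and equations whose arities have tiny
codomain. Nothing is assumed about the left maps. By the work of
Bourke and Garner \cite{bourkegarner} this covers every awfs
generated by a small double category, and the theorem includes an
equivalent condition on the generators. The difficulty is that
definability mentions only pullback squares, whereas a presentation
determines all homomorphisms. We recover the homomorphisms from the
isomorphisms by a symmetry argument.

Section \ref{sec:limits} rules out two natural strengthenings. A
definable awfs need not be \emph{cofibrantly generated} by a family
with tiny codomain, even if we may change the base and only compare
classes of right maps (Theorem \ref{thm:counter}). And once the
generators are allowed to be arbitrary maps, no criterion for
definability can be effective (Theorem \ref{thm:undec}).

\subsection*{A note on foundations}

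Sections \ref{sec:supports} and \ref{sec:kan} use only elementary
categorical arguments, and the toposes there need not be cocomplete
or boolean. Elsewhere we work in \(\mathbf{ZFC}\).

\section{Background and preliminary lemmas}

\subsection{Notions of structure}

Let \(\cE\) be a category with finite limits. We refer to morphisms
of \(\cE^\to\) as \emph{squares}. A notion of structure on the
codomain fibration of \(\cE\) provides a set \(S(f)\) of structures
on each map \(f\), and a functorial restriction \(S(f) \to S(f')\)
along each pullback square \(f' \to f\). For \(f : X \to Y\) we
obtain a presheaf \(S_f\) on \(\cE/Y\), with
\(S_f(\sigma) = S(\sigma^\ast f)\). The notion of structure is
\emph{definable} if every \(S_f\) is representable
\cite[Proposition 3.9]{swan}.

When \(\cE = \psh{\cC}\) with \(\cC\) small, a \emph{local structure}
on \(f\) is a family of structures \(s_\sigma \in S_f(\sigma)\), one
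for each \(\sigma : \yoneda c \to Y\), compatible with restriction
along the morphisms of \(\cC\). Each structure on \(f\) induces a
local one. The following is a form of \cite[Theorem 3.8]{swan}; see
also \cite[Proposition 3.18]{shulman}.

\begin{lemma}
  \label{lem:local}
  A notion of structure on \(\psh{\cC}\) is definable if and only if
  each local structure is induced by a unique structure.
\end{lemma}

\begin{proof}
  The slice \(\cE/Y\) is the category of presheaves on the category
  of elements of \(Y\). So a presheaf on \(\cE/Y\) is representable
  exactly when it sends the canonical expression of each
  \(\tau : Z \to Y\) as a colimit of representables to a limit. For
  \(S_f\), that limit is the set of local structures on
  \(\tau^\ast f\).
\end{proof}

An object \(B\) of a Grothendieck topos is \emph{externally tiny} if
\(\cE(B,-) : \cE \to \sets\) has a right adjoint, or equivalently
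preserves colimits. In a presheaf category these are the retracts of
representables, and in simplicial sets they are the simplices. We
call \(B\) \emph{internally tiny} if \((-)^B\) has a right adjoint.

\subsection{Partial adjoints and localisations}

The right adjoint of a functor \(P : \cE \to \cV\) is \emph{defined
  at} \(W\) if \(\cV(P-,W)\) is representable.

\begin{lemma}
  \label{lem:partial}
  If \(\cE\) has finite limits, the objects at which the right
  adjoint of \(P\) is defined are closed under equalisers and
  retracts.
\end{lemma}

\begin{proof}
  Representable presheaves on \(\cE\) are closed under equalisers,
  and a retract is the equaliser of an idempotent with the identity.
\end{proof}

A \emph{localisation} of a finitely complete category \(\cV\) is a
full replete reflective subcategory \(\cS\) whose reflector \(a\)
preserves finite limits. A localisation of a locally cartesian closed
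category is locally cartesian closed, by \cite[A4.3.1]{elephant}
applied to each slice. We need the following standard fact
\cite{chk}.

\begin{lemma}
  \label{lem:chk}
  If \(p : W \to W'\) is right orthogonal to every map inverted by
  \(a\), then the comparison \(k : W \to W' \times_{aW'} aW\) is
  invertible.
\end{lemma}

\begin{proof}
  Write \(p = p'k\). Since \(a\) preserves pullbacks, it inverts
  \(k\). So \(p\) is right orthogonal to \(k\), and so is \(p'\),
  being a pullback of a map in \(\cS\). By cancellation \(k\) is
  orthogonal to itself, and hence invertible.
\end{proof}

We also recall that in a topos the power objects \(\Omega^T\) are
injective, every object embeds in one, and every monomorphism is
regular. Thus every object is an equaliser of maps between
injectives.

\section{Lifting structures and their supports}
\label{sec:supports}

\subsection{Lifting data}

As in \cite{accrs}, it is convenient to remember only the functors
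represented by a generating map.

\begin{defn}
  Let \(\cE\) and \(\cV\) have finite limits, with \(\cV\) locally
  cartesian closed. A \emph{lifting datum} is a natural
  transformation \(\rho : P \to Q\) between functors \(\cE \to \cV\)
  that preserve finite limits. A \emph{\(\rho\)-structure} on
  \(f : X \to Y\) is a section of the induced map
  \[
    \hat\rho(f) : PX \longrightarrow \Sq(f) := QX \times_{QY} PY .
  \]
\end{defn}

\begin{example}
  \label{ex:fibration}
  Let \(\EE \to \BB\) be a locally small fibration with fibred finite
  limits over a locally cartesian closed base. For \(m : A \to B\) in
  \(\EE_I\) and \(J \in \BB\), precomposition
  \(\hom(B,-) \to \hom(A,-)\) is a lifting datum on \(\EE_J\) with
  values in \(\BB/(I \times J)\). In the language of \cite{swan}, its
  structures form the restriction to \(J\) of the lifting notion of
  structure generated by \(m\).
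\end{example}

\begin{example}
  A small diagram \(\cJ \to \cE^\to\) of maps \(A_j \to B_j\) in a
  locally small category gives a lifting datum with values in
  \(\psh{\cJ}\), where \(PX(j) = \cE(B_j,X)\) and
  \(QX(j) = \cE(A_j,X)\). Its structures are the natural choices of
  lifts used by Garner \cite{garner}.
\end{example}

For \(\sigma : Z \to Y\), the map \(\hat\rho(\sigma^\ast f)\) is the
pullback of \(\hat\rho(f)\) along \(P\sigma : PZ \to PY\), because
\(P\) and \(Q\) preserve pullbacks. So \(\rho\)-structures form a
notion of structure. Let \(\Fill(f) \in \cV/PY\) be the dependent
product of \(\hat\rho(f)\) along \(\Sq(f) \to PY\). Then, naturally
in \(\sigma\),
\begin{equation}
  \label{eq:fill}
  S_f(\sigma) \cong (\cV/PY)(P\sigma, \Fill(f)).
\end{equation}
For \(f : X \to 1\) we write \(\Fill(X)\). This is the object of
sections of \(\rho_X\), so maps \(W \to \Fill(X)\) correspond to maps
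\(W \times QX \to PX\) over \(QX\).

\subsection{Supports}

By \eqref{eq:fill}, definability asks for a right adjoint only at
certain objects. A support is a localisation that is large enough to
see all lifting structures, and small enough to be built from those
objects.

\begin{defn}
  A \emph{support} for \(\rho\) is a localisation \(\cS\) of \(\cV\),
  with reflector \(a\), such that:
  \begin{itemize}
  \item[(S1)] for every \(f : X \to Y\) the following square is a
    pullback;
    \[
      \begin{tikzcd}
        PX \ar[r] \ar[d, swap, "\hat\rho(f)"] &
        aPX \ar[d, "a\hat\rho(f)"] \\
        \Sq(f) \ar[r] & a\Sq(f)
      \end{tikzcd}
    \]
  \item[(S2)] every object of \(\cS\) is the equaliser of a pair of
    maps \(\Fill(X) \rightrightarrows \Fill(X')\).
  \end{itemize}
\end{defn}

\begin{lemma}
  \label{lem:fillsheaf}
  If \textup{(S1)} holds then each \(\Fill(X)\) lies in \(\cS\). In
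  particular a lifting datum has at most one support.
\end{lemma}

\begin{proof}
  By (S1), maps \(W \to \Fill(X)\) correspond naturally to maps
  \(W \times QX \to aPX\) over \(aQX\), and so to maps
  \(aW \times aQX \to aPX\) over \(aQX\). Hence \(\cV(-,\Fill(X))\)
  inverts every unit \(W \to aW\), which means that \(\Fill(X)\) is
  in \(\cS\). A support therefore consists of exactly the equalisers
  in (S2).
\end{proof}

\begin{thm}
  \label{thm:support}
  Let \(\rho : P \to Q\) be a lifting datum with support
  \(\cS\). Then \(\rho\)-structures are definable if and only if
  \(aP : \cE \to \cS\) has a right adjoint. For the ``if'' direction
  only \textup{(S1)} is needed.
\end{thm}

\begin{proof}
  Suppose \(aP\) has a right adjoint. The transformation \(a\rho\) is
  a lifting datum with values in \(\cS\). By (S1), applying \(a\) is
  a bijection from sections of \(\hat\rho(f)\) to sections of
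  \(a\hat\rho(f)\), and it commutes with restriction. So we may
  replace \(\rho\) by \(a\rho\) and assume that \(P \dashv G\). We
  finish as in \cite[Theorem 7.12]{swan}. The induced functor
  \(\cE/Y \to \cV/PY\) has right adjoint
  \(W \mapsto Y \times_{GPY} GW\), and by \eqref{eq:fill} its value
  at \(\Fill(f)\) represents \(S_f\).

  Conversely, suppose \(\rho\)-structures are definable. By
  \eqref{eq:fill} with \(Y = 1\), the right adjoint of \(P\) is
  defined at each \(\Fill(X)\). By (S2) and Lemma \ref{lem:partial}
  it is defined at each \(W \in \cS\). For these objects
  \(\cV(P-,W) \cong \cS(aP-,W)\).
\end{proof}

\subsection{The support of a monomorphism}

We now show that monomorphisms in toposes always have supports. Let
\(m : A \rightarrowtail B\) be a monomorphism in a topos \(\cE\), and
let \(\pi : \cE/B \to \cV\) be a geometric morphism. Write \(O\) for
\(m\) regarded as a subterminal object of \(\cE/B\), and also for the
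corresponding truth value. We suppress the logical functor
\(B^\ast : \cE \to \cE/B\) from the notation. There is a lifting
datum
\begin{equation}
  \label{eq:datum}
  \rho_X : PX = \pi_\ast(X) \longrightarrow \pi_\ast(X^O) = QX .
\end{equation}

Let \(\cZ\) be the closed subtopos of \(\cE/B\) complementary to
\(O\), with local operator \(p \mapsto p \vee O\). Sheafification
into \(\cZ\) sends \(O\) to the initial object, and a map is
invertible as soon as it becomes invertible both in \(\cZ\) and in
the slice over \(O\) \cite[A4.5]{elephant}. Let \(z : \cZ \to \cV\)
be the restriction of \(\pi\). Factor it as a surjection followed by
an inclusion \cite[A4.2.10]{elephant},
\[
  \cZ \longrightarrow \cS \hookrightarrow \cV .
\]
Thus \(z^\ast\) is the reflector \(a : \cV \to \cS\) followed by a
faithful conservative functor. A subobject \(W' \subseteq W\) is
dense for \(\cS\) exactly when
\begin{equation}
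  \label{eq:dense}
  \pi^\ast W = \pi^\ast W' \cup (\pi^\ast W \times O).
\end{equation}

\begin{prop}
  \label{prop:exists}
  The subtopos \(\cS\) is a support for \eqref{eq:datum}.
\end{prop}

\begin{proof}
  For (S1) we use Lemma \ref{lem:chk}. Let \(w : W \to W'\) be
  inverted by \(a\). By adjointness, \(w\) is orthogonal to
  \(\hat\rho(f)\) if and only if the map
  \[
    \pi^\ast W +_{\pi^\ast W \times O} (\pi^\ast W' \times O)
    \longrightarrow \pi^\ast W'
  \]
  is orthogonal to \(f\) in \(\cE/B\). This map becomes invertible
  over \(O\). In \(\cZ\) it becomes \(z^\ast w\), which is also
  invertible. So it is an isomorphism, and (S1) follows.

  For (S2), we first embed a given \(W \in \cS\) in some
  \(\Fill(X)\). Let \(T \in \cE\) be the domain of the object
  \(\pi^\ast W\) of \(\cE/B\), and put \(X = \Omega^T\). The unit of
  \(\Sigma_B \dashv B^\ast\) makes \(\pi^\ast W\) a subobject of
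  \(T\) in \(\cE/B\). In the internal language of \(\cE/B\), define
  \(e : \pi^\ast W \times X^O \to X\) by
  \[
    e(t,u) := \{\, t' \in T \mid (t' = t \vee O) \;\wedge\;
    \forall o \in O.\ t' \in u(o) \,\}.
  \]
  Given \(o \in O\), we have \(e(t,u) = u(o)\). Hence
  \[
    W \times QX \longrightarrow \pi_\ast(\pi^\ast W \times X^O)
    \xrightarrow{\ \pi_\ast e\ } PX
  \]
  is a map over \(QX\), and it transposes to
  \(\theta : W \to \Fill(X)\).

  We claim that \(\theta\) is monic. The global element of \(X^O\)
  constant at the whole of \(T\) gives a global element of
  \(QX\). Evaluation there is a map \(\Fill(X) \to PX\), whose
  composite with \(\theta\) is the transpose of
  \[
    \pi^\ast W \to X, \qquad t \mapsto \{\, t' \mid t' = t \vee O \,\}.
  \]
  So if \(w_0, w_1 : V \to W\) satisfy \(\theta w_0 = \theta w_1\),
  then
  \[
    \forall v \in \pi^\ast V.\quad
    \bigl(\pi^\ast w_0(v) = \pi^\ast w_1(v)\bigr) \vee O .
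  \]
  This says that \(z^\ast w_0 = z^\ast w_1\). By faithfulness
  \(aw_0 = aw_1\), and since \(W \in \cS\) we get \(w_0 = w_1\).

  By Lemma \ref{lem:fillsheaf}, \(\theta\) is a monomorphism in the
  topos \(\cS\). It is therefore the equaliser of two maps from
  \(\Fill(X)\) to some \(W' \in \cS\). Embedding \(W'\) in some
  \(\Fill(X')\) in the same way gives (S2).
\end{proof}

A geometric morphism \(\gamma : \cE \to \BB\) between elementary
toposes determines a locally small fibration \(\EE \to \BB\) with
fibres \(\EE_I = \cE/\gamma^\ast I\). For \(B \in \EE_I\) and
\(W \to I\) in \(\BB\), write \(W \cdot B\) for
\(\gamma^\ast W \times_{\gamma^\ast I} B\).

\begin{thm}
  \label{thm:main}
  Let \(m : A \rightarrowtail B\) be a monomorphism in \(\EE_I\), and
  let \(J \in \BB\). There is a subtopos \(\cS\) of
  \(\BB/(I \times J)\) whose dense subobjects are those
  \(W' \subseteq W\) with
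  \[
    W \cdot B = (W' \cdot B) \cup (W \cdot A).
  \]
  The restriction to \(J\) of the lifting notion of structure
  generated by \(m\) is definable if and only if
  \(a \circ \hom(B,-) : \EE_J \to \cS\) has a right adjoint.
\end{thm}

\begin{proof}
  Replacing \(\gamma\) by \(\cE/\gamma^\ast J \to \BB/J\), and \(m\)
  by its product with \(\gamma^\ast J\), we may assume \(J = 1\). Let
  \(\pi\) be the composite geometric morphism
  \(\cE/B \to \cE/\gamma^\ast I \to \BB/I\). Then
  \(\pi^\ast W = W \cdot B\) and \(\pi^\ast W \times O = W \cdot A\).
  Maps \(W \to \hom(B,X)\) over \(I\) correspond to maps
  \(W \cdot B \to X\), and likewise for \(A\). So the lifting datum
  of Example \ref{ex:fibration} is \eqref{eq:datum}, and the
  displayed condition is \eqref{eq:dense}. Now apply Proposition
  \ref{prop:exists} and Theorem \ref{thm:support}.
\end{proof}

\section{Some applications}

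\subsection{Computing the support}

For the codomain fibration of a topos, the local operator of the
support at \(i \in I\) is
\[
  p \;\longmapsto\; \forall b \in B_i.\ (p \vee b \in A_i).
\]
If each \(B_i\) has an element outside \(A_i\), this is the identity,
and we get the literal converse of Swan's theorem.

\begin{cor}
  Let \(m : A \rightarrowtail B\) be a monomorphism over \(I\) in a
  topos \(\cE\), and suppose that
  \(\forall i \in I.\, \exists b \in B_i.\ b \notin A_i\) holds
  internally. Then lifting structures against \(m\) are definable on
  \(\cE/J\) if and only if
  \(\hom(B,-) : \cE/J \to \cE/(I \times J)\) has a right adjoint.
  \qed
\end{cor}

From here on we take \(J = 1\).

\begin{cor}
  \label{cor:set}
  The awfs generated by a set of monomorphisms in a Grothendieck
  topos is definable if and only if every non invertible generator
  has externally tiny codomain.
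\end{cor}

\begin{proof}
  Take \(\BB = \sets\), and let \(I_0 \subseteq I\) index the non
  invertible generators. A subobject \(W' \subseteq W\) is dense
  exactly when \(W'_i = W_i\) for all \(i \in I_0\). So the support
  is \(\sets/I_0\), and the functor in Theorem \ref{thm:main} is
  \(X \mapsto (\cE(B_i,X))_{i \in I_0}\). It has a right adjoint
  exactly when each component preserves colimits.
\end{proof}

Next let \(m : A \rightarrowtail B\) be a family over \(I\) in the
codomain fibration of \(\psh{\cC}\). Call \(i \in I(c)\)
\emph{active} if some element of \(B(c) \setminus A(c)\) lies over
it. Write \(i^\ast B\) for the pullback \(\yoneda c \times_I B\).

\begin{cor}
  \label{cor:psh}
  Lifting structures against this family are definable if and only if
  \(i^\ast B\) is a retract of a representable for every active
  \(i\).
\end{cor}

\begin{proof}
  Let \(\cI\) be the full subcategory of the category of elements of
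  \(I\) on the active elements. A subobject \(W' \subseteq W\) is
  dense exactly when it has the same fibres as \(W\) over active
  elements. So the support is \(\psh{\cI}\), with restriction as its
  reflector. The functor in Theorem \ref{thm:main} sends \(X\) to the
  presheaf \(i \mapsto \cE(i^\ast B, X)\). It preserves colimits
  exactly when each of these \(i^\ast B\) is externally tiny.
\end{proof}

\begin{example}
  In directed graphs, let \(V\) and \(E\) be the representable vertex
  and edge, and regard \(0 \to V\) as a family over \(1\). Only the
  vertex of \(1\) is active, and \(V \times V \cong V\), so lifting
  structures are definable. But \(V \times E \cong V + V\), so \(V\)
  is not internally tiny. Thus the condition of Theorem
  \ref{thm:main} is strictly weaker than tininess of the family.
\end{example}

\begin{cor}
  \label{cor:sset}
  For a family of monomorphisms in the codomain fibration of
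  simplicial sets, lifting structures are definable if and only if
  \(i^\ast B \to \Delta^n\) is an isomorphism for every active
  \(i \in I_n\).
\end{cor}

\begin{proof}
  Sufficiency follows from Corollary \ref{cor:psh}. For necessity,
  let \(i\) be active. Then \(i^\ast B\) is a simplex \(\Delta^p\),
  and \(\Delta^p \to \Delta^n\) has a section. Suppose a vertex \(k\)
  has two preimages \(u < v\). Pull back along the degeneracy
  \(s_k : \Delta^{n+1} \to \Delta^n\). The result is the nerve of a
  poset in which \((u,k+1)\) and \((v,k)\) are incomparable, so it is
  not a simplex. But \(i s_k\) is active, since a degeneracy of a
  simplex outside \(A\) lies outside \(A\). This contradicts
  Corollary \ref{cor:psh}.
\end{proof}

Corollaries \ref{cor:set} and \ref{cor:sset} account for all five non
definable awfs's on simplicial sets in \cite[Corollary 8.10]{swan}.

\subsection{Kan fibrations}
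\label{sec:kan}

Let \(\cE\) be an elementary topos. To include monoidal intervals we
use a variant of Cisinski's cylinders \cite{cisinski}.

\begin{defn}
  A \emph{cylinder} is a functor \(C : \cE \to \cE\) with a right
  adjoint \(H\), together with \(\delta_0, \delta_1 : 1_\cE \to C\),
  such that:
  \begin{itemize}
  \item[(C1)] \([\delta_0,\delta_1] : W + W \to CW\) is monic for
    every \(W\);
  \item[(C2)] for \(k = 0,1\) and every monomorphism
    \(W' \rightarrowtail W\), the map \(W +_{W'} CW' \to CW\) induced
    by \(\delta_k\) is monic.
  \end{itemize}
  We write \(e_k : H \to 1_\cE\) for the mate of \(\delta_k\).
\end{defn}

Fix any subobject \(\Phi \subseteq \Omega\) containing \(\bot\), and
put \(I = 2 \times \Phi\). Write \([\varphi]\) for the subterminal
object with truth value \(\varphi\). A \emph{Kan structure} is a
structure for the evident lifting datum with values in \(\cE/I\)
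given by
\[
  (PX)_{k,\varphi} = HX, \qquad
  (QX)_{k,\varphi} = (HX)^{[\varphi]} \times_{X^{[\varphi]}} X,
\]
where the pullback is formed using \(e_k\). An interval \(\II\) with
disjoint endpoints gives a cylinder \(- \times \II\), and then these
are the Kan fibrations of \cite[Definition 8.1]{swan} and
\cite{ortonpitts}, with cofibrations classified by \(\Phi\). Taking
\(\Phi = \{\bot\}\) gives Hurewicz fibrations.

\begin{thm}
  \label{thm:kan}
  Kan structures are definable if and only if \(H\) has a right
  adjoint. In particular, for an interval with disjoint endpoints and
  any \(\Phi\), Kan fibrations are definable if and only if the
  interval is internally tiny.
\end{thm}

\begin{proof}
  If \(H\) has a right adjoint then so does \(P = I^\ast H\), and we
  apply Theorem \ref{thm:support} with \(\cS = \cV\), for which (S1)
  is trivial. This direction is the known one \cite{lops, swan,
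    accrs}.

  Suppose Kan structures are definable, and put
  \(\Kan(X) = \prod_I \Fill(X)\). By \eqref{eq:fill} with \(Y = 1\),
  the right adjoint of \(H\) is defined at each \(\Kan(X)\). By Lemma
  \ref{lem:partial} it suffices to show that every injective \(X\) is
  a retract of \(\Kan(X)\).

  By (C2), each \(e_k : HX \to X\) has the right lifting property
  against monomorphisms. The pushout product of a monomorphism with
  \([\varphi] \to 1\) is monic, so \(\rho_X\) has the same property
  in \(\cE/I\). Dependent products preserve injective objects,
  because pullback preserves monomorphisms. Hence \(\Fill(X)\) is
  injective in \(\cE/I\).

  Let \(F\) be the fibre of \(\Fill(X)\) over the point \((0,\bot)\)
  of \(I\). It is the object of sections of \(e_0 : HX \to X\). That
  point gives a monomorphism \(F \to I \times F\) over \(I\), along
  which we extend the inclusion \(F \to \Fill(X)\). The transpose
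  \(F \to \Kan(X)\) is a section of evaluation at \((0,\bot)\). So
  \(F\) is a retract of \(\Kan(X)\).

  Finally, by (C1) and injectivity there is
  \(h : X \times X \to HX\) with \(e_0 h(x,x') = x'\) and
  \(e_1 h(x,x') = x\). Being injective, \(X\) has a global element
  \(x_0\). The map \(X \to F\) sending \(x\) to \(h(x,-)\) has the
  retraction \(s \mapsto e_1(s(x_0))\).
\end{proof}

For example, in both simplicial sets and the cubical sets of Bezem,
Coquand and Huber \cite{bch}, the interval is representable and
\(\II \times \II\) is a union of two proper subobjects (for the
latter see \cite[Lemma 8.12]{swan}). So \(\II \times \II\) is not a
retract of a representable, and \(\II\) is not internally tiny. Kan
fibrations for the cartesian cylinder are therefore not definable in
either category, however the cofibrations are chosen.

\section{Tiny presentations and definable awfs's}

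In this section \(\cE = \psh{\cC}\), and \((R,\eta,\mu)\) is a monad
on \(\cE^\to\) over the codomain functor, such as the monad of an
awfs. Given a pullback square \(\beta : f' \to f\) and an algebra
structure on \(f\), there is a unique algebra structure on \(f'\)
making \(\beta\) a homomorphism, and a square \(x\) into \(f'\) is
then a homomorphism exactly when \(\beta x\) is
\cite[Section 4.3]{swan}. We call \(R\) \emph{definable} if the
resulting notion of structure is definable.

We call \(R\) \emph{accessible} if it preserves \(\kappa\)-filtered
colimits for some regular \(\kappa\). Bourke and Garner showed that
every small double category \(\JJ\) of maps in \(\cE\) generates an
accessible awfs, and that every accessible awfs arises in this way
\cite[Proposition 23 and Theorem 25]{bourkegarner}. The algebras are
then the maps with chosen lifts against the vertical arrows of
\(\JJ\), compatible with the squares of \(\JJ\) and with vertical
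composition. The homomorphisms are the squares preserving the chosen
lifts.

\subsection{Presentations}

We use presentations in the style of Kelly and Power
\cite{kellypower}, adapted to monads over the codomain functor.

\begin{defn}
  A \emph{signature} \(\Sigma\) is a set of operation symbols \(o\),
  each with an \emph{arity} \(m_o : A_o \to B_o\) and a
  \emph{coarity} \(n_o : D_o \to B_o\). A \emph{\(\Sigma\)-algebra}
  is a map \(f\) together with, for each \(o\) and each square
  \(x : m_o \to f\), a square \(o(x) : n_o \to f\) with
  \(\cod o(x) = \cod x\). A square \(y : f \to g\) is a
  \emph{homomorphism} if \(y \circ o(x) = o(y \circ x)\) for all
  \(o\) and \(x\).

  A \emph{derived operation} is an operation of the same form, with
  some arity and coarity, that is defined on all \(\Sigma\)-algebras
  and preserved by all homomorphisms. An \emph{equation} is a pair of
  derived operations with the same arity and coarity. A
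  \emph{presentation} is a signature with a set of equations, and its
  \emph{models} are the \(\Sigma\)-algebras satisfying them. It
  \emph{presents} \(R\) if its category of models is isomorphic to
  \(\ralg\) over \(\cE^\to\).

  A presentation is \emph{tiny} if the arity of every operation and
  of every equation has externally tiny codomain.
\end{defn}

\begin{example}
  A choice of lifts against \(m : A \to B\) is an operation of arity
  \(m\) and coarity \(1_B\), subject to one equation of arity
  \(m\). Compatibility with a square \(m' \to m\) is another equation
  of arity \(m\). So a small category of maps with externally tiny
  codomains gives a tiny presentation of the awfs it generates.
\end{example}

\begin{example}
  \label{ex:effective}
  The effective Kan fibrations of van den Berg and Faber
  \cite{bergfaber} are generated by a double category. In the
  description of \cite[Section 2]{berggeerligs}, they carry
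  operations \(\ell_\pm\) that fill horns, subject to equations
  \[
    \ell_\pm(\ell_\pm(u,v) \circ s_j \circ \iota,\ v \circ s_j)
    = \ell_\pm(u,v) \circ s_j
  \]
  for degeneracies \(s_j\) and certain horn inclusions \(\iota\). The
  variable \((u,v)\) ranges over squares out of a horn inclusion, so
  this is a tiny presentation.
\end{example}

\subsection{Local algebras}

Let \(\rloc\) be the category whose objects are maps \(f : X \to Y\)
with a local algebra structure \((s_\sigma)\). A morphism is a square
\(y : f \to g\), with \(k = \cod y\), such that the induced map
\(\sigma^\ast f \to (k\sigma)^\ast g\) is a homomorphism for every
\(\sigma : \yoneda c \to Y\). Restriction of structures gives a
faithful functor
\[
  U : \ralg \longrightarrow \rloc .
\]
By Lemma \ref{lem:local}, \(R\) is definable exactly when \(U\) is
bijective on objects.

\begin{lemma}
  \label{lem:locpres}
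  If \(R\) is accessible, then \(\rloc\) is isomorphic over
  \(\cE^\to\) to the category of models of a tiny presentation.
\end{lemma}

\begin{proof}
  Let \(R\) preserve \(\kappa\)-filtered colimits, and fix a set of
  representatives of the \(\kappa\)-presentable presheaves. Let
  \(\cA_c\) be the set of maps from these to \(\yoneda c\). Each
  object of \(\cE/\yoneda c\) is canonically the \(\kappa\)-filtered
  colimit of the objects of \(\cA_c\) mapping to it, and \(R\) and
  \(RR\) preserve this colimit.

  For each \(c\) and \(m \in \cA_c\), take an operation \(o_m\) of
  arity \(m\) and coarity \(Rm\). Impose the following equations of
  arity \(m\), in a variable \(x : m \to f\).
  \begin{align}
    o_{m'}(x \circ \alpha) &= o_m(x) \circ R\alpha \label{eq:e1} \\
    o_m(x) \circ \eta_m &= x \label{eq:e2} \\
    o_{m'}(o_m(x) \circ w) &= o_m(x) \circ \mu_m \circ Rw \label{eq:e3}
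  \end{align}
  In \eqref{eq:e1}, \(\alpha : m' \to m\) is any square with \(m'\)
  in some \(\cA_{c'}\), and the coarity is the composite map
  \((\cod \alpha) \circ Rm'\). In \eqref{eq:e3}, \(m' \in \cA_c\) and
  \(w : m' \to Rm\) is a map over \(\yoneda c\). This presentation is
  tiny.

  Fix \(\sigma : \yoneda c \to Y\), and identify squares into \(f\)
  over \(\sigma\) with maps into \(\sigma^\ast f\) over
  \(\yoneda c\). The instances of \eqref{eq:e1} with
  \(\cod \alpha = 1\) say that there is a map
  \(s_\sigma : R(\sigma^\ast f) \to \sigma^\ast f\), necessarily
  unique, with \(o_m(x) = s_\sigma \circ Rx\) for all \(x\). Then
  \eqref{eq:e2} is the unit law for \(s_\sigma\) precomposed with
  \(x\), and \eqref{eq:e3} is the multiplication law precomposed with
  \(RRx \circ Rw\). Both families of maps are jointly epic, so these
  equations say that \(s_\sigma\) is an algebra structure.

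  Now let \(g : \yoneda c' \to \yoneda c\), and let
  \(\beta : (\sigma g)^\ast f \to \sigma^\ast f\) be the pullback
  square. An instance of \eqref{eq:e1} with \(\cod \alpha = g\) is
  the equation \(\beta \circ s_{\sigma g} = s_\sigma \circ R\beta\)
  precomposed with \(Rx'\), where \(x' : m' \to (\sigma g)^\ast f\)
  is the map over \(\yoneda c'\) with \(\beta x' = x\alpha\). Every
  such \(x'\) occurs, since we can take \(m = g \circ m'\). So these
  instances say that \(s_\sigma\) restricts to \(s_{\sigma g}\).

  Models are therefore local algebras. Since the maps \(Rx\) are
  jointly epic, a square preserves the operations exactly when it is
  a morphism of \(\rloc\).
\end{proof}

\begin{lemma}
  \label{lem:lp}
  For any presentation and any \(Y\), the models with codomain \(Y\)
  and the homomorphisms over \(1_Y\) form a locally presentable
  category, with limits created in \(\cE/Y\).
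\end{lemma}

\begin{proof}
  The \(\Sigma\)-algebras over \(Y\) are the algebras for the
  accessible endofunctor
  \[
    f \longmapsto \coprod_{o} \coprod_{v : B_o \to Y}
    (\cE/Y)(v m_o, f) \cdot v n_o
  \]
  of \(\cE/Y\), where the dot denotes a copower. They form a locally
  presentable category \cite[2.75]{adamekrosicky} with limits created
  in \(\cE/Y\). The models are closed under limits. They are also
  closed under \(\lambda\)-filtered colimits once the domains of all
  arities are \(\lambda\)-presentable. A full subcategory with these
  two closure properties is locally presentable
  \cite[2.48]{adamekrosicky}.
\end{proof}

\subsection{Recovering homomorphisms from isomorphisms}

To pass from a bijection on objects to an isomorphism of categories,
we must show that \(U\) is full. Fully faithful functors between
categories of algebras are related to Beth's definability theorem, as
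in the work of Karazeris and Velebil \cite{karazerisvelebil}. Here we
obtain fullness by expressing every split monomorphism in terms of
the fixed points of groups of automorphisms.

\begin{lemma}
  \label{lem:symmetry}
  Let \(\cK\) be a locally presentable category, and let \(\cK'\) be
  a subcategory containing all objects and all isomorphisms. If
  \(\cK'\) is complete and the inclusion preserves limits, then
  \(\cK' = \cK\).
\end{lemma}

\begin{proof}
  Call the maps of \(\cK'\) \emph{good}. By the hypotheses, any limit
  cone in \(\cK\) over a small diagram of good maps consists of good
  maps, and a map into the limit is good if its components are. In
  particular product projections are good. Any map is its graph
  followed by a projection, so it suffices to show that a split
  monomorphism \(s : B \to C\) is good. Let \(r\) be a retraction of
  \(s\).

  Let \(\cK\) be locally \(\lambda\)-presentable, and let \(N\) be a
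  set of cardinality \(\lambda\). For \(M \subseteq N\), let \(W_M\)
  be the wide pushout of \(M\) copies of \(s\). So
  \(W_\emptyset = B\), and \(W_{\{n\}} = C\). The canonical map
  \(\iota_M : W_M \to W_N\) has a retraction \(r_M\), which applies
  \(r\) to the copies of \(C\) outside \(M\). The idempotents
  \(e_M = \iota_M r_M\) satisfy
  \[
    e_M \circ e_{M'} = e_{M \cap M'},
  \]
  as one checks on each copy of \(C\). A map \(x\) into \(W_N\)
  factors through \(\iota_M\) exactly when \(e_M x = x\).

  Permutations of \(N\) act on \(W_N\). We claim that for finite
  \(F \subseteq N\), the map \(\iota_F\) is the joint equaliser of
  the permutations that fix \(F\) pointwise. They do fix
  \(\iota_F\). Suppose they fix \(x : G \to W_N\). To show
  \(e_F x = x\), we may assume that \(G\) is
  \(\lambda\)-presentable. Now \(W_N\) is the \(\lambda\)-filtered
  colimit of the \(W_M\) with \(F \subseteq M\) and
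  \(|M| < \lambda\), so \(x\) factors through one such
  \(\iota_M\). Choose a permutation \(\tau\) fixing \(F\) pointwise
  with \(M \cap \tau M = F\). Then \(x = \tau x\) also factors
  through \(\iota_{\tau M}\). Hence
  \(x = e_M e_{\tau M} x = e_F x\), which proves the claim.

  Automorphisms are good, so the claim for \(F = \emptyset\) shows
  that \(\iota_\emptyset\) is good. The claim for \(F = \{n\}\) shows
  that \(\iota_{\{n\}}\) is a joint equaliser of good maps. Since
  \(\iota_{\{n\}} \circ s = \iota_\emptyset\) is good, so is \(s\).
\end{proof}

\begin{thm}
  \label{thm:pres}
  Let \(R\) be an accessible monad over the codomain functor of a
  presheaf category. The following are equivalent.
  \begin{enumerate}
  \item \(R\) is definable.
  \item \(U : \ralg \to \rloc\) is an isomorphism of categories.
  \item \(R\) has a tiny presentation.
  \end{enumerate}
  If \(R\) is the monad of the awfs generated by a small double
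  category \(\JJ\), they are also equivalent to the following.
  \begin{enumerate}
    \setcounter{enumi}{3}
  \item For each vertical arrow \(m\) of \(\JJ\), the free algebra
    \(Rm\) is also free as a local algebra. That is, each square
    \(x\) from \(m\) to a local algebra \(f\) equals
    \(\bar{x} \circ \eta_m\) for a unique morphism
    \(\bar{x} : U(Rm) \to f\) of \(\rloc\).
  \end{enumerate}
\end{thm}

\begin{proof}
  \((1 \Rightarrow 2)\) The functor \(U\) is faithful and bijective
  on objects. Fix \(Y\), and consider its restriction \(U_Y\) to
  objects with codomain \(Y\) and morphisms over \(1_Y\). The
  codomain of \(U_Y\) is locally presentable by Lemmas
  \ref{lem:locpres} and \ref{lem:lp}. On both sides limits are
  created in \(\cE/Y\), so the domain of \(U_Y\) is complete and
  \(U_Y\) preserves limits.

  Let \(h : Uf \to Ug\) be an isomorphism over \(Y\). Transporting
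  the structure of \(g\) along \(h\) gives a structure on \(f\) that
  induces the same local structure as the given one. By definability
  the two are equal, so \(h\) is a homomorphism. Lemma
  \ref{lem:symmetry} now shows that \(U_Y\) is full.

  A general morphism \(Uf \to Ug\) over \(k\) factors as a morphism
  \(Uf \to U(k^\ast g)\) over an identity, followed by the pullback
  square \(k^\ast g \to g\). Both are homomorphisms, so \(U\) is
  full.

  \((2 \Rightarrow 3)\) This is Lemma \ref{lem:locpres}.

  \((3 \Rightarrow 1)\) If \(m : A \to B\) has externally tiny
  codomain, then \(\cE(B,Y)\) is the colimit of the sets
  \(\cE(B,\yoneda c)\) over all \(\sigma : \yoneda c \to Y\). Pulling
  this colimit of sets back along \(\cE^\to(m,f) \to \cE(B,Y)\) gives
  \begin{equation}
    \label{eq:colim}
    \cE^\to(m,f) \cong \colim_\sigma \cE^\to(m, \sigma^\ast f).
  \end{equation}
  A local structure on \(f\) makes the \(\sigma^\ast f\) into a
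  diagram of models. By \eqref{eq:colim} for the arities of the
  operations, there is a unique \(\Sigma\)-algebra structure on \(f\)
  making all the squares \(\sigma^\ast f \to f\) homomorphisms. By
  \eqref{eq:colim} for the arities of the equations, every instance
  of an equation in \(f\) is the image of an instance in some
  \(\sigma^\ast f\). So \(f\) is a model, and Lemma \ref{lem:local}
  applies.

  \((2 \Rightarrow 4)\) This is the universal property of \(Rm\).

  \((4 \Rightarrow 1)\) For each vertical arrow \(m\), let \(t_m\) be
  the lift that the algebra \(Rm\) chooses for the square
  \(\eta_m\). For a local algebra \(f\) and \(x : m \to f\), define a
  lift \(\phi_m(x) = \dom(\bar{x}) \circ t_m\). By the uniqueness of
  \(\bar{x}\), morphisms of \(\rloc\) preserve these lifts. If \(f\)
  is induced by an algebra, then \(\bar{x}\) is the homomorphism
  extending \(x\), so \(\phi\) recovers the chosen lifts of that
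  algebra. Hence \(U\) is injective on objects.

  For a general \(f\), the conditions for \(\phi\) to be an algebra
  structure are
  \[
    \phi_{m'}(x \alpha) = \phi_m(x) \circ \cod \alpha, \qquad
    \phi_m(x) = \phi_{m_2}(\phi_{m_1}(u, v m_2), v).
  \]
  Here \(x = (u,v) : m \to f\), while \(\alpha : m' \to m\) is a
  square of \(\JJ\) and \(m = m_2 m_1\) is a vertical composite. They
  hold when \(x = \eta_m\), and applying \(\bar{x}\) gives them in
  general. Finally, each pullback square
  \(U(\sigma^\ast f, s_\sigma) \to f\) is a morphism of \(\rloc\), so
  it preserves lifts. Thus \(\phi\) induces the given local
  structure, and \(U\) is surjective on objects.
\end{proof}

By Example \ref{ex:effective}, the definability of effective Kan
fibrations, proved directly in \cite{bergfaber}, is an instance of
\((3 \Rightarrow 1)\).

\begin{rmk}
  The implication \((1 \Rightarrow 2)\) fails for monads that are not
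  accessible. Let \(\cC\) be discrete on two objects, so that a map
  is a pair \((f_0,f_1)\) over \((Y_0,Y_1)\). Let \(R\) leave \(f_1\)
  alone and replace each fibre of \(f_0\) by the free sup-lattice on
  it, with a new top element adjoined if \(Y_1\) is non empty. In
  either case an algebra structure is a complete lattice structure on
  each fibre of \(f_0\), so \(R\) is definable. But homomorphisms
  over \((1,1)\) must preserve top elements, and morphisms of
  \(\rloc\) need not.
\end{rmk}

\section{Limits of the criteria}
\label{sec:limits}

\subsection{A definable awfs without tiny generators}

It is tempting to expect that every definable awfs falls under Swan's
theorem after a suitable choice of base and generators. We show that
this fails already for a finite category of monomorphisms of
simplicial sets.

Let \(\Lambda\) be the horn \(0 \to 2 \leftarrow 1\). Let
\(E_k \subseteq \Lambda\) be the edge with source \(k\), and let
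\(D = \{0,1\}\). Let \(\cJ\) have as objects the inclusions
\(\{0\} \to \Delta^1\) and \(D \to \Lambda\), and as non identity
morphisms the two pullback squares that identify \(\Delta^1\) with
\(E_0\) and with \(E_1\).

A \(\cJ\)-structure on \(f : X \to Y\) amounts to the following. For
each edge \(e : y \to y'\) of \(Y\) and each vertex \(x\) over \(y\),
we are given an edge \(x \to t(x,e)\) over \(e\), and the vertex
\(t(x,e)\) depends only on \(y'\). So \(\emptyset \to \Delta^0\) and
\(\Lambda \to \Delta^0\) admit structures, the latter with \(t\)
constant at \(2\). The map \(D \to \Delta^0\) does not even lift
against \(D \to \Lambda\).

\begin{thm}
  \label{thm:counter}
  The awfs generated by \(\cJ\) is definable. However:
  \begin{enumerate}
  \item there is no lifting datum \(\rho : P \to Q\), with \(P\) a
    left adjoint, such that the maps admitting a \(\rho\)-structure
    are those admitting a \(\cJ\)-structure;
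  \item its underlying weak factorisation system is not that of any
    awfs generated by a double category in which each vertical arrow
    is invertible or has externally tiny codomain.
  \end{enumerate}
\end{thm}

\begin{proof}
  The condition on \(t\) implies that \(t(x,e) = t(x',1_{y'})\) for
  every vertex \(x'\) over \(y'\), where \(1_{y'}\) is the degenerate
  edge. Conversely, assume this equation, and let \(e_1\) and \(e_2\)
  both have target \(y'\). Taking \(x' = t(x_1,e_1)\) gives
  \(t(x_1,e_1) = t(x',1_{y'}) = t(x_2,e_2)\). The equation has arity
  \(\partial\Delta^1 \to \Delta^1\). So the awfs has a tiny
  presentation, and is definable by Theorem \ref{thm:pres}.

  For the first claim, suppose that \(P\) is a left adjoint, that
  \(\rho_\emptyset\) has a section, and that \(\rho_\Lambda\) has a
  section \(s\). We show that \(\rho_D\) has a section. The object
  \(P\Lambda\) is the pushout of \(PE_0\) and \(PE_1\) under
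  \(P\{2\}\). As \(\cV\) is locally cartesian closed, we can pull
  this pushout back along
  \[
    QD \longrightarrow Q\Lambda \xrightarrow{\ s\ } P\Lambda
  \]
  to write \(QD\) as a pushout of \(W_0\) and \(W_1\) under
  \(W_{01}\). Since \(\rho_\Lambda s = 1\) and \(Q\) preserves
  pullbacks, \(W_k \to QD\) factors through
  \(Q(D \cap E_k) = Q\{k\} \cong 1\). In the same way \(W_{01}\) maps
  to \(Q\emptyset\), and from there to the strict initial object
  \(P\emptyset\). Hence \(QD \cong W_0 + W_1\), and the maps
  \(W_k \to 1 \cong P\{k\} \to PD\) combine to a section of
  \(\rho_D\).

  For the second claim, suppose there is such a double category, and
  let \(A \to \Delta^n\) be one of its vertical arrows. It lifts
  against \(\emptyset \to \Delta^0\), so \(A\) is non empty. It also
  lifts against \(\Lambda \to \Delta^0\), and every simplex of
  \(\Lambda\) lies in some \(E_k\), so every map \(A \to D\) is
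  constant. Thus \(D \to \Delta^0\) has unique lifts against all the
  vertical arrows. By uniqueness they satisfy the compatibility
  conditions, so \(D \to \Delta^0\) is a right map, a contradiction.
\end{proof}

By Example \ref{ex:fibration}, the first claim excludes every family
with tiny codomain, over any locally cartesian closed base. By the
proof of Theorem \ref{thm:support}, it also shows that the lifting
datum of \(\cJ\) has no support. So Theorem \ref{thm:main} does not
extend to arbitrary category indexed families of monomorphisms, for
which one needs Theorem \ref{thm:pres}.

\subsection{Generators that are not monomorphisms}

For a set of arbitrary maps, a second condition appears beside
tininess.

\begin{prop}
  \label{prop:arbitrary}
  Let \(M\) be a set of maps in a presheaf category, and let \(\cR\)
  be the class of maps with the right lifting property against
  \(M\). The awfs generated by \(M\) is definable if and only if:
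  \begin{enumerate}
  \item each map in \(M\) either has externally tiny codomain or is
    orthogonal to every map in \(\cR\); and
  \item a map lies in \(\cR\) whenever all its pullbacks to
    representables do.
  \end{enumerate}
\end{prop}

\begin{proof}
  Suppose the first condition fails at \(m : A \to B\). Then some
  lifting problem from \(m\) to a map \(f \in \cR\) has two
  solutions. After pulling back \(f\), we may assume that the lower
  map of the problem is \(1_B\). Choose two structures on \(f\) that
  differ only at this problem. As \(1_B\) does not factor through a
  representable, they induce the same local structure, so the awfs is
  not definable.

  Now assume the first condition, and let \(M_0 \subseteq M\) consist
  of the maps with externally tiny codomain. An \(M\)-structure on
  \(f\) is then an \(M_0\)-structure, subject to \(f \in \cR\). Since
  \(M_0\)-structures are definable, a local \(M\)-structure is an
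  \(M_0\)-structure on \(f\), subject to all pullbacks of \(f\) to
  representables lying in \(\cR\). Any \(f\) with the latter property
  has an \(M_0\)-structure, by \eqref{eq:colim} and choice. So by
  Lemma \ref{lem:local}, definability is equivalent to the second
  condition.
\end{proof}

For a finite set of monomorphisms between finite simplicial sets,
Corollary \ref{cor:set} decides definability by inspection. Nothing
similar is possible in general.

\begin{thm}
  \label{thm:undec}
  No algorithm decides whether the awfs generated by a given finite
  set of maps between finite simplicial sets is definable.
\end{thm}

\begin{proof}
  From a finite presentation of a group \(G\) one can compute a
  finite connected pointed simplicial set \(K\), of dimension at most
  \(2\), with fundamental group \(G\). Let \(M_0\) consist of all
  vertex inclusions \(\Delta^0 \to \Delta^p\) for \(p = 1,2\),
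  together with their codiagonals
  \(\Delta^p +_{\Delta^0} \Delta^p \to \Delta^p\). Let \(M\) be
  \(M_0\) together with the base point \(\Delta^0 \to K\). We show
  that \(M\) generates a definable awfs exactly when \(G\) is
  trivial. This suffices, since triviality of finitely presented
  groups is undecidable by the Adian--Rabin theorem \cite{rabin}.

  Suppose \(G\) is trivial, and let \(f : X \to K\) lift against
  \(M_0\). Then each simplex of \(K\) of dimension at most \(2\) has
  a unique lift through any given lift of one of its vertices. So
  edges act by bijections between the sets of vertices in the fibres,
  and these bijections define a functor on the fundamental groupoid
  of \(K\). As \(K\) is simply connected, a vertex over the base
  point extends uniquely to a family of vertices compatible with the
  action. Each simplex of dimension at most \(2\) has a unique lift
  with these vertices, and by uniqueness the lifts commute with the
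  simplicial operators. Since \(K\) is \(2\)-skeletal they define a
  section of \(f\), the only one through the given vertex. Applying
  this to pullbacks, we see that \(\Delta^0 \to K\) is orthogonal to
  every map that lifts against \(M_0\). So \(M\)-structures are the
  same as \(M_0\)-structures, which are definable because the
  codomains are representable.

  Suppose \(G\) is non trivial, and consider the universal cover of
  \(K\). Its pullbacks to simplices are projections
  \(G \times \Delta^n \to \Delta^n\). These lift against \(M\),
  because every map in \(M\) has connected domain and codomain. The
  cover itself has no section, so it does not lift against
  \(\Delta^0 \to K\). Hence the second condition of Proposition
  \ref{prop:arbitrary} fails.
\end{proof}

\section{Conclusion}

Tininess turns out to characterise definability in two senses. For a
given family of monomorphisms over a base topos, it is necessary and
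sufficient on the support of the family. For an arbitrary accessible
awfs on a presheaf category, it is necessary and sufficient for the
arities of some presentation. Theorems \ref{thm:kan} and
\ref{thm:pres} give exact criteria for the monoidal and double
categorical examples raised in \cite{swan}. The example of Theorem
\ref{thm:counter} shows why equations have to be treated separately
from generators: an equation can be local without coming from a
square into a left map with tiny codomain.

Our second characterisation is specific to presheaves, since a sheaf
topos may have no externally tiny objects. We do not know what should
replace tiny presentations there, or whether Lemma \ref{lem:symmetry}
has a constructive counterpart. Also, our necessary conditions
concern the representation of fibration structures themselves. They
do not by themselves exclude universes with a weaker classifying
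property.

\end{document}
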